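# Scale-Free River Networks Tell Chaos from Order in the Logistic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rounding the logistic map $4\mu x(1-x)$ to a grid turns it into a directed network with a scale-free in-degree distribution. That law holds for every $\mu$, so it cannot detect chaos. We determine how the network branches upstream over arbitrarily many steps, in the limit of a fine grid. For almost every chaotic parameter, the fraction of nodes reachable after $t$ steps is asymptotic to $1/(\kappa t\log t)$, and the fraction with more than $a$ nodes upstream is asymptotic to $\sqrt{2/(\pi\kappa a\log a)}$. The constant $\kappa$ is explicit, and equals $3/\pi^2$ at $\mu=1$. For almost every other parameter, the first quantity decays exponentially and the second has exponent $1$ instead of $1/2$.

## I. INTRODUCTION

Order and chaos are usually told apart by following a trajectory and asking whether it settles down. A computer offers another view. It has finitely many states, each with one successor, so the whole dynamics can be drawn as a single network. One may then ask whether chaos is visible in the shape of that network.

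Iba [1] called these objects Discretized-State Transition (DST) networks and compared them to systems of rivers. For the logistic map he found that the cumulative in-degree distribution decays as $k^{-2}$, a law also derived by Li *et al.* [2]. He also observed that the law is the same in the periodic and chaotic regimes. It reflects one step of the map.

Less is known about many steps. Diamond and Vladimirov [3], following their work on rounding errors [4], described the preimages of a node of a discretized unimodal map by a branching process. For generic expanding circle maps, whose networks have no hubs, Flockermann and Lanford and then Guihéneuf [5] showed that the fraction of nodes reachable after $t$ steps tends to zero. Other studies replace the rounded map by a random mapping [6]. We know of no earlier determination of the decay rate, or of the tail of the sizes of upstream trees, for a chaotic logistic map.

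In this paper we obtain both, with exact constants, for the deterministic rounded map. We show that the *drainage area*, a standard statistic of real rivers [7], is scale-free, and that its exponent decides between chaos and order for almost every $\mu$. All proofs are in the Appendix.

## II. DEPTH AND DRAINAGE AREA IN DST NETWORKS

Let $f(x)=4\mu x(1-x)$ with $0<\mu\le1$. The DST network has nodes $0,1,\dots,N$ and a link from $i$ to $F(i)=[Nf(i/N)]$, where $[\cdot]$ rounds up, off or down. Keeping $d$ decimal places corresponds to $N=10^d$. For a node $j$, put

$$Z_t(j)=\#F^{-t}(j),\qquad A(j)=\sum_{t\ge0}Z_t(j).$$

Thus $Z_1$ is the in-degree. For a node not on a cycle, the drainage area $A(j)$ counts the nodes that flow through $j$, including $j$ itself. On cycles $A=\infty$. We study

$$\tau_t=\lim_{N\to\infty}\frac{\#\{j:Z_t(j)>0\}}{N+1},\qquad S(a)=\lim_{N\to\infty}\frac{\#\{j:A(j)>a\}}{N+1}.$$

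These limits are described by a random tree. A point $y<\mu$ has two preimages $x$ and $\bar x=1-x$, at which $|f'|$ equals $\sigma=4\sqrt{\mu(\mu-y)}$. A particle $(y,k)$ stands for $k$ consecutive nodes near $y$. If $y\ge\mu$, it has no children. Otherwise it draws an independent uniform $U\in[0,1]$ and has the two children

$$(x,k'),\quad(\bar x,k'),\qquad k'=\lfloor k/\sigma+U\rfloor. \tag{1}$$

Start from $(y,1)$ with $y$ uniform on $[0,1]$, and write $Z_t$ also for the total size of generation $t$.

**Theorem 1.** *For every $\mu$ and $t$, and for a uniformly chosen node $j$, the law of $(j/N,Z_1(j),\dots,Z_t(j))$ converges as $N\to\infty$ to that of $(y,Z_1,\dots,Z_t)$ in this tree. In particular, $\tau_t=\mathbb P(Z_t>0)$ and $S(a)=\mathbb P(A>a)$.*

The branching description is due to Ref. [3]. We include a proof because we need this form of it for every $\mu$.

Its first generation contains the law of Refs. [1,2]. The set where $1/\sigma>\xi$ has length $1/(16\mu\xi^2)$ for $\xi\ge1/(4\mu)$. Hence, for even $k\ge2+1/(2\mu)$,

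$$\mathbb P(Z_1\ge k)=\frac1{4\mu k(k-2)},\qquad \mathbb P(Z_1=k)=\frac1{\mu k(k^2-4)}.$$

The degree exponent, quoted as $1$ in Ref. [1], is therefore $3$ in the usual convention.

## III. SCALE-FREE DRAINAGE IN THE LOGISTIC MAP

Write $c=1/2$ and $c_j=f^j(c)$. We call $\mu$ *regular* if $f$ has a cycle whose multiplier has modulus in $(0,1)$. We call $\mu$ *chaotic* if three conditions hold:

1. $|(f^n)'(c_1)|$ grows at least exponentially (the Collet–Eckmann condition).
2. $n^{-1}\log|c_n-c|\to0$.
3. The orbit $(c_j)$ is infinite, or $\mu=1$.

Avila and Moreira [8] proved that almost every parameter without an attracting cycle satisfies the first two conditions. Only countably many parameters have a finite critical orbit. Thus almost every $\mu$ is regular or chaotic, and both classes have positive measure [9].

A chaotic map has an invariant probability density $\rho$. We will see that $c$ is a Lebesgue point of $\rho$, with value $\rho(c)>0$. Now run rule (1) backward along the critical orbit. Set $k_J=1$ and $k_j=\lfloor k_{j+1}/|f'(c_j)|+U_j\rfloor$ for $j=J-1,\dots,1$, and define

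$$\Theta_J=\frac{\mathbb E k_1^2}{\mathbb E k_1},\qquad \Theta=\lim_{J\to\infty}\Theta_J.$$

The existence of the limit is part of the next theorem. Since $k_1$ is an integer not exceeding $\sum_{n\ge0}|(f^n)'(c_1)|^{-1}$, the number $\Theta$ lies between $1$ and that sum.

**Theorem 2.** *Let $\mu$ be chaotic. Put $\kappa=\Theta\rho(c)^2/(4\mu)$ if $\mu<1$, and $\kappa=3/\pi^2$ if $\mu=1$. Then, as $t,a\to\infty$,*

$$\tau_t\sim\frac1{\kappa\,t\log t},\qquad S(a)\sim\sqrt{\frac{2}{\pi\kappa\,a\log a}}.$$

For the map $4x(1-x)$, this reads $\tau_t\sim\pi^2/(3t\log t)$ and $S(a)\sim\sqrt{2\pi/(3a\log a)}$. For every chaotic $\mu$, the ratio of $S(a)^2a\log a$ to $\tau_t\,t\log t$ tends to the same number, $2/\pi$.

**Theorem 3.** *Let $\mu$ be regular. There are $C,\gamma>0$ such that, for $t\ge0$ and $a\ge2$,*

$$\tau_t\le Ce^{-\gamma t},\qquad \frac1{Ca}\le S(a)\le\frac{C\log a}{a}.$$

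Consequently, for almost every $\mu$,

$$\lim_{a\to\infty}\frac{-\log S(a)}{\log a}=\begin{cases}1/2&\text{if the map is chaotic},\\ 1&\text{if it has an attracting cycle.}\end{cases}$$

A node on a cycle has $Z_t>0$ for all $t$. So, for almost every $\mu$, the fraction of nodes on cycles also tends to zero as $N\to\infty$.

## IV. UNDERLYING MECHANISM FOR SCALE-FREE DRAINAGE

This section is a heuristic guide to the proof. Pour water on every node and wait $t$ steps. In the chaotic regime, the nodes that are still wet have local density close to $\theta\rho$, where $\theta=\tau_t$. Their number falls only when two streams meet.

At distance $r$ from $c$, the slope is $\sigma=8\mu r$. The image node receives about $2/\sigma$ links, of which $m=2\theta\rho(c)/\sigma$ are wet on average. It loses about $m^2/2$ streams as long as $m\ll1$. The total loss is

$$\int_\theta^1\frac{m^2}{2}\,\sigma\,dr\approx\frac{\rho(c)^2}{4\mu}\,\theta^2\log\frac1\theta.$$

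The logarithm is the divergence of the second moment of the in-degree law. The factor $\Theta$ accounts for streams that leave the hubs side by side and merge later, where the critical orbit meets slopes below $1$. At $\mu=1$ the hubs drain into their own mirror image near $0$, which triples the loss.

Solving $d\theta/dt=-\kappa\theta^2\log(1/\theta)$ gives the first law of Theorem 2. Balancing the same loss against rain falling at a small rate gives the second.

For a single-type branching process, such laws go back to Kolmogorov and, with infinite variance, to Slack [10]. Here the types follow a nonuniformly expanding map, neighboring nodes have dependent trees, and $\rho$ may have infinitely many singularities. The proof handles the dependence through a convexity property of rule (1), and the singularities by showing that all but finitely many contribute little.

## V. CONCLUSION

The DST network of the logistic map carries two power laws. The in-degree law comes from the parabola and ignores the dynamics. The drainage law has exponent $1/2$ in chaos and $1$ in order, and in the chaotic case the hubs determine its logarithmic factor and its constant.

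Our results let $N\to\infty$ before $t$ or $a$. They give no rate of convergence in $N$ and do not determine cycle lengths. The other maps considered in Ref. [1] remain to be treated.

## APPENDIX: MATHEMATICAL PROOF OF SCALE-FREE DRAINAGE FOR THE LOGISTIC MAP

Let $g_0$ be the left inverse branch of $f$, and let $g_1=1-g_0$. For binary words, put $g_{wi}=g_i\circ g_w$. Sums over words include only branches that are real at the point in question. The transfer operator is $L\varphi(y)=(\varphi(x)+\varphi(\bar x))/\sigma$ for $y<\mu$, and zero otherwise. Put $h_n=L^n1=\sum_{|w|=n}|g_w'|$. Since $\mathbb Ek'=k/\sigma$, we have $\mathbb E[Z_n\mid y]=h_n(y)$ and $\mathbb EZ_n=1$.

Write $B(y,r)=(y-r,y+r)$. All critical values are real, so an inverse branch $G$ defined on $B(y,r)$ extends univalently to the disc with that diameter. Koebe's theorem gives

$$|G''(y)|\le4|G'(y)|/r. \tag{A1}$$

Constants $C$ may depend on $\mu$.

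### 1. The limiting tree

We prove Theorem 1. It suffices to consider $j/N$ in a compact interval $Y\subset(0,1)$ that avoids $c_1,\dots,c_t$.

For large $N$ and $n\le t$, the set $F^{-n}(j)$ is a disjoint union of blocks $I_w$, $|w|=n$, of consecutive integers within $O(1)$ of $Ng_w(j/N)$. Let $k_w=\#I_w$. If $k_w>0$, the reals that round into $I_w$ form an interval of length $k_w$ with left endpoint $Ng_w(j/N)+b_w$, where $b_w=O(1)$. Hence $I_{w0}$ consists of the integers in an interval with

$$\text{left endpoint }Ng_{w0}(j/N)+b_w/\sigma+o(1)\quad\text{and length }k_w/\sigma+o(1).$$

Here $\sigma$ is evaluated at $g_w(j/N)$. By symmetry, $I_{w1}=N-I_{w0}$.

Let $\phi_w$ be the fractional part of $Ng_{w0}(j/N)$. Unless an endpoint is within $o(1)$ of an integer, rule (1) holds with $U_w=\{\phi_w+b_w/\sigma\}$. Moreover, up to $o(1)$, the numbers $b_w$ and $k_w$ are functions of $j/N$ and the phases of the proper prefixes of $w$. If the phases are asymptotically independent, uniform, and independent of $j/N$, then so are the $U_w$, and the exceptional cases have vanishing probability.

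By Weyl's criterion, it remains to show that $\sum e^{2\pi iN\Phi(j/N)}=o(N)$ over any subinterval of $Y$, for every nontrivial integer combination $\Phi=\sum a_wg_{w0}$. This holds if $\Phi$ is not affine. Indeed, $\Phi'$ is then an integer at only finitely many points of $Y$. Away from these, cut the sum into runs of a large fixed length. Each run is a geometric sum up to $o(1)$.

In the coordinate $z=4\mu(c-x)$, the map is $z^2+2\mu-4\mu^2$. Continue the branches analytically to a half-plane and let $z\to\infty$. By induction, the $2^n$ branches of $f^{-n}$ are asymptotic to $\zeta z^{1/2^n}$. Each $2^n$-th root of unity $\zeta$ occurs once, and mirror branches have opposite $\zeta$.

Let $n$ be the least length of a word $w0$ with $a_w\ne0$. The roots attached to the words of that length ending in $0$ are distinct, and no two are opposite. They are linearly independent over $\mathbb Q$, because $X^{2^{n-1}}+1$ is irreducible. Thus $|\Phi|$ grows like $|z|^{1/2^n}$, and $\Phi$ is not affine.

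Finally, for integer $a$ the event $A>a$ depends only on $Z_0,\dots,Z_a$. This completes the proof. ∎

### 2. Counting confluences

A *profile* is a measurable function $W(y,k)\in[0,1]$ with $W(y,0)=1$ that is nonincreasing and convex in the integer $k\ge0$, and satisfies $W(y,k+l)\le W(y,k)W(y,l)$. Define

$$TW(y,k)=\mathbb E[W(x,k')W(\bar x,k')],$$

with $TW=1$ for $y\ge\mu$.

**Lemma 1.** *Products and pointwise limits of profiles are profiles. If $W$ is a profile, so is $TW$.*

*Proof.* The first assertion is immediate. For the second, let $V(k)=W(x,k)W(\bar x,k)$ and extend $V$ by linear interpolation. The extension is convex and nonincreasing, and $V(a)=\mathbb EV(\lfloor a+U\rfloor)$. For independent $U,U'$, submultiplicativity on the integers and Jensen's inequality give

$$V(a)V(b)\ge\mathbb EV(\lfloor a+U\rfloor+\lfloor b+U'\rfloor)\ge V(a+b).$$

Since $TW(y,k)=V(k/\sigma)$, the claim follows. ∎

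Put $\psi(z)=z-1+e^{-z}$ for $z\geq0$. This function is increasing and convex, with $\psi(z)\le z$ and $\psi(az)\le a^2\psi(z)$ for $a\ge1$. By convexity,

$$\psi(z+z')\le(1+\varepsilon)\psi(z)+(1+1/\varepsilon)\psi(z'). \tag{A2}$$

To a profile we attach

$$Q=1-W,\quad q=Q(\cdot,1),\quad D=kq-Q,\quad M=kLq-1+TW,\quad \ell=M(\cdot,1),\quad\Lambda=\int\ell.$$

The number $\Lambda$ is the loss by confluence in one step. Convexity and submultiplicativity give

$$1-e^{-kq}\le Q\le kq,\qquad 0\le D\le\psi(kq). \tag{A3}$$

Expanding the product in $TW$, we find

$$M(y,k)=\mathbb E\big[D(x,k')+D(\bar x,k')+Q(x,k')Q(\bar x,k')\big]\le\mathbb E\,\psi\big(k'(q(x)+q(\bar x))\big). \tag{A4}$$

For $k=1$ we have $k'\le5/\sigma$, because $\sigma\le4$. Therefore

$$0\le\ell\le25\,\psi(Lq). \tag{A5}$$

For $s\ge0$, consider the profile $W^+=e^{-sk}TW$. Its attached quantities satisfy

$$q^+=1-e^{-s}+e^{-s}(Lq-\ell), \tag{A6}$$

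$$\big|D^++k\ell-M\big|\le sk\min\{1,k(s+Lq)\}. \tag{A7}$$

To check (A7), note that $D^++k\ell-M=k(1-e^{-s})TW(y,1)-(1-e^{-sk})TW(y,k)$. Both terms lie between $sk(1-k(s+Lq))_+$ and $sk$.

We use two families of profiles, started from a particle $(y,k)$.

* The *depth profiles* are $W_t=\mathbb P(Z_t=0)=T^t\mathbf 1_{k=0}$. Here $q_t$ decreases with $t$, $\int q_t=\tau_t$, and $\Lambda_t=\tau_t-\tau_{t+1}$.
* The *area profile* is $W=\mathbb Ee^{-sA}$, for $s>0$. It is the limit of $(e^{-sk}T)^t\mathbf 1_{k=0}=\mathbb E[e^{-sA};Z_t=0]$ and satisfies $W^+=W$. With $\theta=\int q$, Eq. (A6) gives

$$\Lambda=(e^s-1)(1-\theta). \tag{A8}$$

**Lemma 2.** *For $W=(e^{-sk}T)^t\mathbf 1_{k=0}$ and $0<\varepsilon<1$, the function $q$ is within $2t\varepsilon$ in $L^1$ of a function whose bounded variation (BV) norm is at most $Ct/\varepsilon$.*

*Proof.* Away from $c_1,\dots,c_t$, the profile is locally Lipschitz in $y$. Let $v_t=\sup_{k\geq1}|\partial_yW|/k$. The interpolation in Lemma 1 has slope at most $1$ in modulus, so

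$$v_{t+1}(y)\le|g_0''(y)|+(v_t(x)+v_t(\bar x))/\sigma^2.$$

Let $r$ be the distance from $y$ to $\{c_1,\dots,c_t\}$. Iterating, and using the chain rule and (A1), we obtain

$$v_t\le\sum_{|w|<t}|g_w'|^2\,|g_0''\circ g_w|\le\frac8r\sum_{|w|<t}|g_{w0}'|=\frac4r\sum_{n=1}^th_n.$$

The function $q\mathbf 1_{r>\varepsilon}$ therefore has the required properties. ∎

### 3. Shape of the invariant density

In Secs. 3–6 of this Appendix, $\mu$ is chaotic. Define the norm $\|\varphi\|_*=\sup_E|E|^{-1/2}\int_E|\varphi|$. We use the following known facts about Collet–Eckmann quadratic maps.

**(K1)** $|f^{-n}E|\le C|E|^{1/2}$ for all $n$ and all measurable $E$ [11; 12, Sec. V.4]. Thus $\|h_n\|_*$ and $\|\rho\|_*$ are uniformly bounded.

**(K2)** There are $p\ge1$ and $\gamma>0$ such that

$$\Big\|\frac1p\sum_{i<p}L^{m+i}\varphi-\rho\int\varphi\Big\|_1\le Ce^{-\gamma m}\|\varphi\|_{BV}.$$

This is the theorem of Keller and Nowicki [13], applied to the last renormalization, whose period is $p$. The reduction to that renormalization uses Mañé's theorem [12]: the first-entry map to the restrictive interval has uniformly expanding branches of bounded distortion and an entry time with exponential tail. The part of $\varphi$ entering at time $n$ therefore arrives with exponentially small BV norm.

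**(K3)** The intervals of monotonicity of $f^n$ have length at most $Ce^{-\gamma n}$ [14].

**(K4)** The support of $\rho$ is a finite union of intervals in $[c_2,c_1]$ and has $c$ in its interior. It is covered by finitely many iterates of any of its subintervals [12].

Put $\omega=\omega(\theta)=\theta^2\log(1/\theta)$. If $\|\varphi\|_*\le u\le1$, then $|\{|\varphi|>v\}|\le u^2/v^2$. Since $\psi'(v)\le\min(v,1)$, this gives

$$\int\psi(|\varphi|)\le u^2\big(2+\log(1/u)\big). \tag{A9}$$

Define

$$[\varphi]^2=\limsup_{\theta\to0}\ \omega^{-1}\int\psi(\theta|\varphi|).$$

By (A2) and (A9), $[\cdot]$ is a seminorm that is bounded by $\|\cdot\|_*$. It vanishes on bounded functions.

It is known in various settings that $\rho$ has square-root spikes along the critical orbit [15]. We derive the form we need with Przytycki's device of shrinking neighborhoods [16]. Write $\rho_w=|g_w'|\,\rho\circ g_w$, with $\rho_w=0$ where $g_w$ is not real. Then $\rho_w=\rho_{w0}+\rho_{w1}$.

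**Lemma 3.** *There is $\lambda>1$ with the following property. Suppose that $g_w$, possibly the identity, is defined on $B(z,R)\subset(0,1)$. On $B(z,R/4)$ we have $\rho_w=\rho_w^\flat+\rho_w^\sharp$, with both terms nonnegative. Either $\rho_w^\flat=0$ or $\log\rho_w^\flat$ is $16/R$-Lipschitz, and*

$$\|\rho_w^\sharp\|_*\le C\sum_{j:\,c_j\in B(z,R)}\lambda^{-j}.$$

*Proof.* Let $B_j=B\big(z,\tfrac R2(1+\tfrac1{j+1})\big)$. For $y\in B(z,R/4)$, call a backward orbit of length $n$ *good* if, for each $j\le n$, the corresponding branch of $f^{-j}$ is defined on $B_j$. Good branches are defined on $B(z,R/2)$. By (A1), their contribution to $h_n$ has the stated Lipschitz property.

Suppose an orbit first fails at step $j$. Its branch $G$ of $f^{-(j-1)}$ is defined on $B_{j-1}$, and $c_1\in G(B_j)$. Thus $c_j\in B_j$, and $G$ is the unique branch with $G(c_j)=c_1$. All such orbits together contribute at most $|G'|\,h_{n-j+1}\circ G$.

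The radii of $B_{j-1}$ and $B_j$ differ by $R/(2j(j+1))$. So (A1) gives $|G'|\le Cj^C/|(f^{j-1})'(c_1)|\le C\lambda^{-2j}$ on $B(z,R/4)$, for a suitable $\lambda>1$. By (K1), the contribution has norm at most $C\sup|G'|^{1/2}\le C\lambda^{-j}$.

The same bounds hold if we keep only the orbits beginning with $w$. Average over $p$ consecutive values of $n$ and use (K2). The good parts have bounded integrals, so a subsequence converges uniformly. Its limit is $\rho_w^\flat$. ∎

**Lemma 4.**

*(a) If $E$ is at positive distance from $c_1,\dots,c_J$, then $[\rho\mathbf 1_E]\le C\lambda^{-J}$, with $C$ independent of $E$ and $J$. In particular, $[\rho\mathbf 1_{B(z,R)}]\to0$ as $R\to0$ whenever $z\notin\{c_j\}$.*

*(b) The density $\rho$ is bounded below near $c$. The point $c$ is a Lebesgue point of each $\rho_w$, and $\max_{|w|=n}\rho_w(c)\to0$.*

*(c) As $\eta\to0$, $[\rho\mathbf 1_{B(c_1,\eta)}]^2\to\rho(c)^2/(4\mu)$.*

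*Proof.* For $\mu=1$ we have $\rho=1/(\pi\sqrt{x(1-x)})$, and (a) and the lower bound are clear. Otherwise, cover $[c_2,c_1]$ by intervals $B(z,R/4)$ with centers $R/4$ apart. For small $R$, those meeting $E$ have $c_1,\dots,c_J\notin B(z,R)$. Each $c_j$ lies in at most nine of the $B(z,R)$, and the $\rho^\flat$ are bounded. Summing Lemma 3 proves (a).

For large $J$ and small $R$, the intervals near $c_1,\dots,c_J$ and the parts $\rho^\sharp$ of the others carry total mass less than $1$. Hence some $\rho^\flat$ is nonzero, and $\rho$ is bounded below on an interval. The identity $\rho=L^n\rho$, the bound $|f'|\le4$, and (K4) carry this bound to a neighborhood of $c$.

Let $n(R)$ be the first $j\ge1$ with $c_j\in B(c,R)$. Condition 2 gives $n(R)/\log(1/R)\to\infty$. Apply Lemma 3 with $z=c$ and $R=\sqrt r$. For small $r$, uniformly in $|w|<n(\sqrt r)$, we obtain on $B(c,r)$ that

$$\|\rho_w^\sharp\|_*\le r^2,\qquad \rho_w^\flat\ \text{varies by a factor }1+O(\sqrt r).$$

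Let $a_w(r)$ be the mean of $\rho_w$ on $B(c,r)$. The mean of $|\rho_w-a_w(r)|$ is then at most $C\sqrt r(1+a_w(r))$. Summing over dyadic scales shows that $c$ is a Lebesgue point and that

$$|\rho_w(c)-a_w(r)|\le C\sqrt r\,(1+a_w(r)).$$

For $|w|=n$, take $r=e^{-\gamma n/4}$. By (K1) and (K3), $a_w(r)\le C|g_wB(c,r)|^{1/2}/r\le Ce^{-\gamma n/4}$. This proves (b).

For (c), consider the image of the shell $r/2\le|x-c|<r$. It has length $O(r^2)$, and $\sigma$ is comparable to $r$ on it. Since $\rho^\flat=\rho(c)+O(\sqrt r)$, on this image we have

$$\|\rho-2\rho(c)/\sigma\|_*\le Cr^{-1/2}\cdot r+Cr^{-1/2}\cdot r^2.$$

These bounds are summable over dyadic $r$. Finally, $dy=\sigma|d\sigma|/(8\mu)$ gives $[\mathbf 1_{(c_1-\eta,c_1)}/\sigma]^2=1/(16\mu)$. ∎

### 4. Surviving nodes follow the invariant density

**Lemma 5.** *Consider the depth profiles as $t\to\infty$, or the area profile as $s\to0$, and put $\theta=\int q$. In the first case $\theta=t^{-1+o(1)}$. In the second, $\theta=s^{1/2+o(1)}$ and $s=O(\omega)$. In both cases,*

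$$\|q-\theta\rho\|_1\le\theta^{2-o(1)}, \tag{A10}$$

*and each of $q$ and $Lq$ is bounded by a function*

$$\theta\rho+\varphi+\chi,\qquad\varphi,\chi\ge0,\quad\|\varphi\|_*=o(\theta),\quad\|\chi\|_1=o(\theta^2). \tag{A11}$$

*Proof for depth.* For small $u$, the profile $T^ne^{-uk}$ has $q\le uh_n$. By (A5), (A9) and (K1), its loss is at most $Cu^2\log(1/u)$. Hence

$$\tau_t\ge\mathbb E(1-e^{-uZ_t})\ge1-e^{-u}-Ctu^2\log(1/u).$$

Taking $u$ to be a small multiple of $1/(t\log t)$ gives $\tau_t\ge1/(Ct\log t)$.

Let $m=\lceil C_1\log t\rceil$, with $C_1$ large. Monotonicity and (A6) give $q_t\le L^{m-p+i}q_{t-m}$ for $0\le i<p$. Average over $i$, and apply Lemma 2 with $\varepsilon=t^{-7}$ and then (K2). We obtain

$$q_t\le\tau_{t-m}\rho+\chi,\qquad\|\chi\|_1\le Ct^{-6}. \tag{A12}$$

Applying $L$ gives a bound of the same form for $Lq_t$. Comparing integrals in (A12) gives

$$\|q_t-\tau_t\rho\|_1\le2(\tau_{t-m}-\tau_t)+Ct^{-6}. \tag{A13}$$

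Fix a small $\beta>0$, and suppose that $\tau_{t-m}\le(1+\beta)\tau_t$. Take a fixed interval close to $c$, but not touching it, on which $\sigma\le1$. By (A13) and Lemma 4(b), both $q_t(x)$ and $q_t(\bar x)$ exceed $\tau_t/C$ on at least half of it. There $k'\ge1$, so (A4) gives $\Lambda_t\ge\tau_t^2/C$.

In this case, and also in the opposite case $\tau_{t-m}>(1+\beta)\tau_t$, it follows that $1/\tau_{t+1}-1/\tau_{t-m}\ge1/C$. Thus $\tau_t\le C\log t/t$.

Now (A5), (A9) and (A12) give $\Lambda_t\le t^{-2+o(1)}$, and so $\tau_{t-m}-\tau_t\le t^{-2+o(1)}$. This proves (A10), and (A11) with $\varphi=(\tau_{t-m}-\tau_t)\rho$.

*Proof for area.* On the event $Z_t=0$, we have $A=Z_0+\dots+Z_{t-1}$, and this sum has mean $t$. So $\theta\le\tau_t+st$, which gives $\theta\le s^{1/2-o(1)}$.

The function $q$ is within $\tau_t$ in $L^1$ of its $t$-th approximant. Take $t=\lceil s^{-4}\rceil$ and $\varepsilon=s^8$ in Lemma 2. Iterate the inequality $q\le s+Lq$, and apply (K2) with $m=\lceil C_1\log(1/s)\rceil$. We obtain

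$$q\le\theta\rho+s\sum_{j<m+p}h_j+\chi,\qquad\|\chi\|_1\le s^3,$$

and a bound of the same form for $Lq$. The middle term has norm $\|\cdot\|_*$ at most $Cs\log(1/s)$.

Equations (A5), (A8) and (A9) now give $s\le C\omega+o(s)$. Hence $s=O(\omega)$ and $\theta=s^{1/2+o(1)}$. This proves (A11), and comparing integrals proves (A10). ∎

By (A2), (A9) and (A11), every fixed set $E$ satisfies

$$\int_E\psi(q),\ \int_E\psi(Lq)\le\big([\rho\mathbf 1_E]^2+o(1)\big)\omega,\qquad\int_E\ell\le\big(25[\rho\mathbf 1_E]^2+o(1)\big)\omega. \tag{A14}$$

In particular, $\Lambda=O(\omega)$.

### 5. The exact rate of confluence

**Lemma 6.** *For the area profile, $\Lambda/\omega\to\kappa$. For the depth profiles, the Cesàro means of $\Lambda_t/\omega(\tau_t)$ tend to $\kappa$.*

*Proof.* We treat both cases together, writing $W_t=W$ for all $t$ in the area case. In the depth case, Lemma 5 and (A14) hold with the same $\theta=\tau_t$ for all $W_{t+i}$ with $i$ bounded. We omit time indices when this is all that matters.

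By (A7),

$$D_{t+1}(y,k)+k\ell_t(y)=M_t(y,k) \tag{A15}$$

holds exactly for depth, and with an error for area. Sum these errors over a fixed number of generations, take expectations, and integrate over the root. The result is $o(s)=o(\omega)$ by dominated convergence, because $\mathbb EZ_n=1$ and $Lq\to0$ in $L^1$. We therefore omit them.

Assume first that $\mu<1$. Fix $J$, and put $V_j=f^{j-1}(B(c_1,\eta))$ for $1\le j\le J$. For small $\eta$ these are disjoint neighborhoods of the $c_j$, and $f^{J-1}$ is a diffeomorphism on $V_1$. We write $o_\eta(1)$ for a quantity that tends to zero when first $\theta\to0$ and then $\eta\to0$.

*Step 1: following the critical orbit.* Start from $(y_J,1)$ with $y_J\in V_J$, and follow the particles $(y_j,k_j)$ with $y_j\in V_j$. Their sizes are bounded in terms of $J$, and $\mathbb Ek_j=|dy_j/dy_J|$. Apply (A4) and (A15) alternately along this line, and integrate. We get

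$$\sum_{j=1}^J\int_{V_j}\ell_{t+j-1}=I+\sum_{j=1}^{J-1}\int_{V_J}\mathbb E\big[D(\bar y_j,k_j)+Q(y_j,k_j)Q(\bar y_j,k_j)\big]\,dy_J, \tag{A16}$$

where

$$I=\int_{V_J}\mathbb EM_t(y_1,k_1)\,dy_J.$$

By (A3), each integrand in the last sum of (A16) is at most $C_J\big(\psi(q(\bar y_j))+q(y_j)q(\bar y_j)\big)$. The point $\bar c_j$ is not postcritical, since $\bar c_j=c_i$ would make the critical orbit finite. Use $q^2\le3\psi(q)$, the Cauchy–Schwarz inequality, (A14) and Lemma 4(a). They show that the sum is $o_\eta(1)\omega$.

We claim that

$$I=(\kappa_J+o_\eta(1))\,\omega,\qquad\kappa_J=\Theta_J\rho(c)^2/(4\mu). \tag{A17}$$

The law of $k_1$ is continuous in $y_J$, so $\mathbb E[k_1^2]\,|dy_J|=(\Theta_J+o_\eta(1))\,|dy_1|$.

*Step 2: the upper bound.* The children of $(y_1,k_1)$ have size at most $(1+\sigma)k_1/\sigma$. By (A4),

$$M_t(y_1,k_1)\le(1+\sigma)^2k_1^2\,\psi(Lq(y_1)).$$

Now (A14) and Lemma 4(c) give the upper bound in (A17).

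*Step 3: the lower bound.* Fix $n$ and $0<\delta<1/2$. Let $x,\bar x$ be the preimages of $y_1$. Since $M\ge0$, we may restrict the integral to

$$\theta^{1-\delta}\le r=|x-c|\le\theta^\delta.$$

Expand $M_t(y_1,k_1)$ by (A4) and (A15) through $n$ further generations beyond $x$ and $\bar x$. Discard the remaining terms $D\ge0$. This leaves the expected sum of the products $QQ$ over all sibling pairs, minus the terms containing $\ell$.

After integration, the latter terms are at most

$$\sum_{i<n}\int_{f^{-i}B(c,\theta^\delta)}\ell_{t-1-i}.$$

The sets here shrink to preimages of $c$. These are not postcritical, because $c$ is not periodic. By (A14) and Lemma 4(a), the sum is $o(\omega)$.

If $k_1\ge1$ and $|w|\le n$, the particle at $g_w(x)$ has size $(1+o(1))k_1|g_w'(x)|/\sigma$. By (A10),

$$\big\||g_w'|\,q\circ g_w-\theta\rho_w\big\|_1\le\theta^{2-o(1)}=o(\theta r).$$

Together with Lemma 4(b), this gives $|g_w'(x)|\,q(g_wx)\ge\theta(\rho_w(c)-o(1))$ outside a proportion $o(1)$ of each dyadic shell in our range. The same holds for $\bar x$. Since $\theta/\sigma\to0$, Eq. (A3) shows that such a particle has

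$$Q\ge(k_1\theta/\sigma)\,(\rho_w(c)-o(1)).$$

Outside the exceptional points, the sum over sibling pairs is therefore at least $(k_1\theta/\sigma)^2$ times

$$\rho(c)^2+2\sum_{|w|<n}\rho_{w0}(c)\rho_{w1}(c)-o(1)=2\rho(c)^2-\sum_{|w|=n}\rho_w(c)^2-o(1).$$

Over our range, $\int\theta^2\sigma^{-2}\,dy_1=(1-2\delta)\omega/(8\mu)$, and removing the exceptional points changes this by $o(\omega)$. By Lemma 4(b),

$$\sum_{|w|=n}\rho_w(c)^2\le\rho(c)\max_{|w|=n}\rho_w(c)\to0\qquad(n\to\infty).$$

Letting $n\to\infty$ and $\delta\to0$ proves (A17).

*Step 4: the remaining loss.* By (A14) and Lemma 4(a), the loss outside $\bigcup_jV_j$ is at most $(C\lambda^{-2J}+o(1))\omega$. The bounded time shifts in (A16) do not affect limits of Cesàro means.

Let $\eta\to0$. Every limit point of the bounded quantity in the lemma then lies in $[\kappa_J,\kappa_J+C\lambda^{-2J}]$, for every $J$. Hence $\kappa_J$ converges, and its limit $\kappa$ is the only limit point.

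*Step 5: the case $\mu=1$.* Here $\rho$ is bounded away from the endpoints, so only $(0,\eta)$ and $(1-\eta,1)$ contribute. Steps 2 and 3 apply with $J=1$. Since $\rho(c)=2/\pi$, the loss on $(1-\eta,1)$ is $(1/\pi^2+o_\eta(1))\omega$.

On $(0,\eta)$ we have $k'\in\{0,1\}$. By (A4), the loss there equals

$$\int_0^{g_0(\eta)}q(x)q(\bar x)\,dx.$$

By (A11), $q\le\min(1,\theta\rho)$ up to a function whose squared $L^2$ norm is $o(\omega)$. Near either endpoint, $\int\min(1,\theta\rho)^2\sim2\omega/\pi^2$. The Cauchy–Schwarz inequality thus bounds the loss by $(2/\pi^2+o(1))\omega$.

Conversely, let $\theta^{2-\delta}\le x\le\theta^\delta$. By (A10), both $q(x)$ and $q(\bar x)$ are at least $(1-o(1))\theta/(\pi\sqrt x)$ outside a proportion $o(1)$ of each dyadic shell. This gives the lower bound $(2-2\delta-o(1))\omega/\pi^2$. Letting $\delta\to0$ and adding the two contributions gives $\kappa=3/\pi^2$. ∎

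### 6. Depth and drainage area in the chaotic regime

We prove Theorem 2. Let $H(\theta)=1/(\theta\log(1/\theta))$, so that $H'(\theta)\sim-1/\omega(\theta)$. Since $\Lambda_t=o(\tau_t)$,

$$H(\tau_{t+1})-H(\tau_t)=(1+o(1))\,\Lambda_t/\omega(\tau_t).$$

Summing and using Lemma 6 gives $H(\tau_t)\sim\kappa t$. Hence $\tau_t\sim1/(\kappa t\log t)$.

For the area, (A8) and Lemma 6 give $\kappa\theta^2\log(1/\theta)\sim s$. Thus

$$s\int_0^\infty e^{-sa}S(a)\,da=\theta\sim\sqrt{\frac{2s}{\kappa\log(1/s)}}.$$

The function $S$ is monotone and $\Gamma(1/2)=\sqrt\pi$. Karamata's Tauberian theorem [17] now gives $S(a)\sim\sqrt{2/(\pi\kappa a\log a)}$. ∎

### 7. Depth and drainage area in the regular regime

We prove Theorem 3. The attracting cycle attracts $c$, and the complement of its basin is hyperbolic [12]. So the points that have not entered a fixed small neighborhood of the cycle by time $t/2$ have exponentially small measure. At time $t$, all other points lie in a set $O_t$ of exponentially small length. Therefore

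$$\tau_t\le\int\min(1,h_t)\le|O_t|+|\{x:f^t(x)\notin O_t\}|\le Ce^{-\gamma t}.$$

Markov's inequality gives $S(a)\le\tau_t+t/a$. Taking $t$ to be a large multiple of $\log a$ proves the upper bound.

For the lower bound, let the cycle have period $p$ and multiplier of modulus $b^{-p}$, where $b>1$. Choose a small interval $V$ adjacent to a point of the cycle. On $V$, the derivative $|(f^n)'|$ is comparable to $b^{-n}$, uniformly in $n$.

For $y\in f^n(V)$, follow the branch leading back to a point $x\in V$. The size $k$ of the resulting particle satisfies

$$\mathbb Ek\ge b^n/C,\qquad k\le\sum_{i=0}^n|(f^i)'(x)|^{-1}\le Cb^n.$$

Hence $k>b^n/(2C)$ with probability bounded below. Since $A\ge k$ and $|f^n(V)|\ge b^{-n}/C$, we conclude that $S(a)\ge1/(C'a)$. ∎

## References

[1] T. Iba, *Scale-free networks hidden in chaotic dynamical systems*, arXiv:1007.4137 (2010).

[2] C. Li, B. Feng, S. Li, J. Kurths, and G. Chen, *Dynamic analysis of digital chaotic maps via state-mapping networks*, IEEE Trans. Circuits Syst. I **66**, 2322 (2019).

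[3] P. Diamond and I. Vladimirov, *Branching processes and computational collapse of discretized unimodal mappings*, Int. J. Bifurcation Chaos **12**, 2847 (2002).

[4] P. Diamond and I. Vladimirov, Int. J. Bifurcation Chaos **8**, 1479 (1998).

[5] P.-A. Guihéneuf, *Degree of recurrence of generic diffeomorphisms*, Discrete Analysis 2019:1; P. P. Flockermann, Ph.D. thesis, ETH Zürich (2002). The announcement by Flockermann and Lanford is discussed in the former.

[6] C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev. A **38**, 3688 (1988); O. E. Lanford III, Exp. Math. **7**, 317 (1998); A. Klemm and A. Pokrovskii, J. Appl. Math. Stoch. Anal. **12**, 205 (1999); G. Yuan and J. A. Yorke, Physica D **136**, 18 (2000).

[7] I. Rodríguez-Iturbe and A. Rinaldo, *Fractal River Basins* (Cambridge University Press, 1997).

[8] A. Avila and C. G. Moreira, Ann. Math. **161**, 831 (2005).

[9] M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981).

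[10] R. S. Slack, Z. Wahrscheinlichkeitstheorie verw. Geb. **9**, 139 (1968).

[11] T. Nowicki and S. van Strien, Invent. Math. **105**, 123 (1991).

[12] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).

[13] G. Keller and T. Nowicki, Commun. Math. Phys. **149**, 31 (1992).

[14] T. Nowicki and D. Sands, Invent. Math. **132**, 633 (1998).

[15] L.-S. Young, Commun. Math. Phys. **146**, 123 (1992); D. Ruelle, Commun. Math. Phys. **287**, 1039 (2009).

[16] F. Przytycki, Trans. Amer. Math. Soc. **350**, 717 (1998).

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.
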